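\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Ultrafilters and Quotients of Countable Borel Equivalence Relations in ZF + DC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove in ZF + DC that if there is a nonprincipal ultrafilter on $\omega$, then the quotient of every countable Borel equivalence relation can be linearly ordered, and the quotient of every treeable one injects into $2^\omega/E_0$. In ZF alone, such an ultrafilter yields a linear order of the Turing degrees, and the de Bruijn--Erd\H{o}s theorem for locally finite graphs on the reals.
\end{abstract}

\section{Introduction}

A nonprincipal ultrafilter on $\omega$ gives, with no further use of choice, a linear order of $2^\omega/E_0$. Whether it does the same for every countable Borel equivalence relation has, to our knowledge, remained open. The problem belongs to the program of Larson and Zapletal \cite{LZ, GST}, who showed that an ultrafilter does not suffice for certain Borel equivalence relations with uncountable classes. We show that it suffices whenever the classes are countable. The same argument proves the compactness theorem for constraints that stay inside the classes of such a relation. It also shows that an ultrafilter collapses many distinct Borel cardinalities to that of $2^\omega/E_0$.

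The proof for $E_0$ uses the fact that $E_0$ is an increasing union of equivalence relations with finite classes. A nonamenable relation has no measurable approximation of this kind. Our main point is that an ultrafilter can itself be used to build finite approximations, which converge along its Fubini square. Most of the work goes into approximating a graph of bounded degree by subgraphs of small exponential growth rate. A derandomized form of the Lov\'asz Local Lemma then makes the components finite.

Definability plays no part in this construction. Call an equivalence relation $E$ on $X \subseteq 2^\omega$ \textit{uniformly countable} if there is a sequence of functions $g_n : X \rightarrow X$ with $[x]_E = \{g_n(x) : n < \omega\}$ for all $x$. Under DC, every countable Borel equivalence relation has this form, by the Luzin--Novikov theorem. We prove the following.

\begin{thm}[ZF]
\label{main}
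Let $U$ be a nonprincipal ultrafilter on $\omega$, and let $E$ be a uniformly countable equivalence relation on $X \subseteq 2^\omega$. There are equivalence relations $F_s \subseteq E$ on $X$, for $s \in \omega^2$, all with finite classes, such that
\begin{equation*}
x \mathrel{E} y \iff \{s : x \mathrel{F_s} y\} \in U \otimes U.
\end{equation*}
Moreover:
\begin{enumerate}[{(1)}]
\item $X/E$ injects into the ultrapower of $2^\omega$ by $U \otimes U$, and so it can be linearly ordered.
\item Let $k < \omega$, and let $\mathcal{F}$ be a set of finite partial functions from $X$ to $k$, each with domain inside one $E$-class. If every finite subset of $X$ has a $k$-coloring which extends no member of $\mathcal{F}$, then so does $X$.
\item Assume DC. If $E$ is Borel and treeable, or is induced by a free Borel action of a finitely generated group of finite asymptotic dimension, then $X/E$ injects into $2^\omega/E_0$.
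\end{enumerate}
\end{thm}

\section{Background and Notation}

We work in ZF unless DC is mentioned, and we fix a nonprincipal ultrafilter $U$ on $\omega$. A set $S \subseteq \omega^2$ belongs to the ultrafilter $U \otimes U$ if $\{j : \{\ell : (j,\ell) \in S\} \in U\} \in U$. A sequence in a finite set is constant on a member of $U$, and $\lim_U$ denotes that constant. Limits along $U \otimes U$ are defined in the same way, and limits of functions are taken pointwise. A sequence $(A_\ell)_{\ell \geq 1}$ of subsets of $X$ \textit{converges to} $X$ if $\{\ell : x \in A_\ell\} \in U$ for every $x \in X$. Logarithms are natural.

Throughout, $X$ is a subset of $2^\omega$ with the lexicographic order, and $d \geq 2$. A \textit{path} in a graph $G$ on $X$ is a nonempty finite sequence of distinct vertices in which consecutive terms are adjacent. An \textit{$\ell$-path} is a path with $\ell$ vertices. We write $B(x,r)$ for the closed ball in the graph metric. If $G$ has degree at most $d$, then each vertex begins at most $d^\ell$ paths with at most $\ell$ vertices.

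We call an object \textit{canonical} if it is uniquely defined from the given data and $U$. A canonical construction can be iterated, or applied to infinitely many inputs at once, without choice. Finite sets of vertices or paths inherit linear orders from $X$, so we can always select the least of a nonempty set of colorings, or of rational vectors, indexed by such a set. We use the following coloring argument of Kechris, Solecki, and Todorcevic \cite{KST}.

\begin{lem}
\label{sparse}
Let $G$ be a graph on $X$ of degree at most $d$, let $r \geq 1$, and let $M = d^{r+1}$. There is a canonical $\kappa : X \rightarrow M$ such that distinct vertices with the same value are at distance greater than $r$.
\end{lem}

\begin{proof}
Let $e(x)$ be the shortest initial segment of $x$ which is not an initial segment of any other point of $B(x,r)$. Distinct vertices within distance $r$ have different values of $e$. Go through $2^{<\omega}$ in order type $\omega$. At the stage for $t$, give each $x$ with $e(x) = t$ the least color not yet used in $B(x,r)$. There is one, as $|B(x,r)| \leq M$.
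\end{proof}

Turing equivalence is uniformly countable in ZF. So is the connectedness relation of any locally finite graph on $X$, since the component of $x$ can be listed by distance from $x$ and then lexicographically. Thus part (1) of Theorem \ref{main} orders the Turing degrees. Part (2) shows that a locally finite graph on $X$ is $k$-colorable if its finite subgraphs are. Applied to the set of edges, it gives Hall's marriage theorem for locally finite bipartite graphs on $X$.

For hyperfinite relations, (1) and (2) are folklore. The Borel analogues of (2) and (3) are false: there are acyclic $d$-regular Borel graphs with no Borel $d$-coloring \cite{Marks}, and there are treeable relations which are not Borel reducible to $E_0$ \cite{JKL}. Statements like (1) and (2) have previously been obtained in models designed to satisfy them. Linear orders of quotients can be added to the Solovay model without adding an ultrafilter (see \cite{GST}, \cite{FS}). Kowalczyk and Zapletal \cite{KZ} obtain a large fragment of the Boolean Prime Ideal Theorem together with DC and no Vitali set, and Zapletal \cite{Z} does the same for the full theorem. Theorem \ref{main} applies in every model with a nonprincipal ultrafilter on $\omega$. This includes the extension of the Solovay model by a generic Ramsey ultrafilter, which has no Vitali set \cite[Section 9.2]{GST}. We leave open whether (3) holds for all countable Borel equivalence relations.

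\section{Proof of the Main Theorem}

Call a family $(F_s)_{s \in \omega^2}$ as in Theorem \ref{main} a \textit{finite approximation} of $E$. We begin with the short deduction of (1)--(3) from the existence of finite approximations.

For (3), recall that a graph has \textit{asymptotic dimension at most $n$} if for each $r$ there are a number $\rho_r$ and an $(n+1)$-coloring of the vertices such that every finite monochromatic sequence with consecutive distances at most $r$ has diameter at most $\rho_r$. For a finitely generated group this refers to its Cayley graph. The free group $\mathbb{F}_2$ has asymptotic dimension $1$. We need two known results.
\begin{enumerate}[{(a)}]
\item If a Borel graph of bounded degree has finite asymptotic dimension, witnessed by Borel colorings, then its connectedness relation is hyperfinite \cite{CJMST}, and hence Borel reducible to $E_0$ \cite{DJK}.
\item Every treeable countable Borel equivalence relation is Borel reducible to the orbit relation of a free Borel action of $\mathbb{F}_2$ \cite{JKL}.
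\end{enumerate}
Both hold in ZF + DC. Indeed, we can apply them in $L[z]$, for a real $z$ coding the Borel objects in the hypothesis, and their conclusions are $\Sigma^1_2(z)$.

\begin{thm}
\label{soft}
If every uniformly countable equivalence relation has a finite approximation, then statements (1)--(3) of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
Let $(F_s)$ be a finite approximation of $E$, and let $z_s(x)$ be the least element of $[x]_{F_s}$. If $x \mathrel{E} y$, then $z_s(x) = z_s(y)$ for $U \otimes U$-almost all $s$. Otherwise $z_s(x) \neq z_s(y)$ for all $s$. So $x \mapsto (z_s(x))_s$ induces an injection of $X/E$ into the ultrapower. The ultrapower of a linear order is a linear order in ZF, which gives (1).

For (2), color each $F_s$-class with its least $k$-coloring extending no member of $\mathcal{F}$. This defines $c_s : X \rightarrow k$. Let $c = \lim_{U \otimes U} c_s$. Given $p \in \mathcal{F}$, there is an $s$ such that $\operatorname{dom}(p)$ lies in one $F_s$-class and $c = c_s$ on $\operatorname{dom}(p)$. Hence $c$ does not extend $p$.

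For (3), by (b) we may assume that $E$ is induced by a free Borel action of a finitely generated group $\Gamma$ of asymptotic dimension at most $n$. Give $\Gamma$ the right-invariant word metric, and fix bounds $\rho_r$ as above. Let $Y$ be the set of $y : \Gamma \times \omega \rightarrow n+1$ such that each $y(\cdot,r)$ is a coloring witnessing the bound $\rho_r$. This is a nonempty compact space, on which $\Gamma$ acts continuously by $(\gamma y)(g,r) = y(g\gamma,r)$. Fix $y_0 \in Y$. Let $\gamma_s(x)$ be the unique group element taking $z_s(x)$ to $x$, and put
\begin{equation*}
\varphi(x) = \lim_{U \otimes U} \gamma_s(x) y_0 \in Y.
\end{equation*}
For each $\gamma$ and $x$ we have $\gamma_s(\gamma x) = \gamma \gamma_s(x)$ for almost all $s$, so $\varphi$ is equivariant. Therefore $x \mapsto (x,\varphi(x))$ induces an injection of $X/E$ into $(X \times Y)/\Gamma$. The action on $X \times Y$ is free, and the Borel colorings $(x,y) \mapsto y(1,r)$ witness that its Schreier graph has asymptotic dimension at most $n$. Now apply (a).
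\end{proof}

Finite approximations will come from the next theorem, whose proof occupies most of this section.

\begin{thm}
\label{graph}
Let $G$ be a graph on $X$ of degree at most $d$. There is a canonical sequence $(A_\ell)_{\ell \geq 1}$ converging to $X$ such that $A_\ell$ contains no $\ell$-path.
\end{thm}

Our convergent sequences are obtained by comparing a sequence of colorings with its own limit. A similar pigeonhole argument shows that sets of fewer than $\mathfrak{s}$ reals are null (see \cite{Blass}).

\begin{lem}
\label{limit}
Let $k \geq 1$, and for each $\ell \geq 1$ let $\mathcal{S}_\ell$ be a family of finite subsets of $X$. Suppose that for all $m \geq 1$ and $f_1,\dots,f_m : X \rightarrow k$ there is a canonical $f : X \rightarrow k$ such that $f \upharpoonright S \neq f_\ell \upharpoonright S$ whenever $\ell \leq m$ and $S \in \mathcal{S}_\ell$. Then there is a canonical sequence $(A_\ell)$ converging to $X$ such that no member of $\mathcal{S}_\ell$ is a subset of $A_\ell$.
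\end{lem}

\begin{proof}
Let $f_1$ be constantly $0$, and obtain $f_{m+1}$ from $f_1,\dots,f_m$ by the hypothesis. Put $f_\infty = \lim_U f_m$ and $A_\ell = \{x : f_\ell(x) = f_\infty(x)\}$. These sets converge to $X$ by the definition of the limit. Given $S \in \mathcal{S}_\ell$, there is an $m > \ell$ with $f_m = f_\infty$ on $S$. Since $f_m \upharpoonright S \neq f_\ell \upharpoonright S$, we get $S \not\subseteq A_\ell$.
\end{proof}

We apply this lemma twice, first to trees with many leaves and then to paths. In both cases the difficulty is that $k$ must not depend on $m$.

Let $G$ have degree at most $d$. An \textit{$\ell$-tree} is a finite rooted subtree $T$ of $G$, not necessarily induced, in which every branch has at most $\ell$ vertices. Here a \textit{branch} is a path from the root to a vertex with no children. The label $\ell$ is part of the data of $T$. Let $n(T)$ be the number of branches, and let $w_T(y)$ be the fraction of branches which contain the vertex $y$. If $y_0,\dots,y_j = x$ is the path in $T$ from the root to $x$, put
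\begin{equation*}
R_T(x) = \sum_{i \leq j} \frac{1}{w_T(y_i)}, \qquad \sigma_T(x) = \frac{1}{R_T(x)}.
\end{equation*}
Note that $\sigma_T(x) \leq w_T(y_i)$ for each $i \leq j$. For $x \notin T$, put $\sigma_T(x) = 0$.

\begin{lem}
\label{tree}
For every $\ell$-tree $T$, $\log n(T) \leq d \sum_x \sigma_T(x)$.
\end{lem}

\begin{proof}
If $x$ has parent $x^-$, then
\begin{equation*}
\log R_T(x) - \log R_T(x^-) = \log\left(1 + \frac{\sigma_T(x^-)}{w_T(x)}\right) \leq \frac{\sigma_T(x^-)}{w_T(x)}.
\end{equation*}
The function $R_T$ equals $1$ at the root and is at least $n(T)$ at the end of each branch. Summing along a branch and averaging over the branches gives $\log n(T) \leq \sum_x \sigma_T(x^-)$, where $x$ ranges over the vertices of $T$ other than the root. Each vertex has at most $d$ children.
\end{proof}

The next lemma is the main step. Its proof is related to the potential method of Erd\H{o}s and Selfridge \cite{ES}. Locally adjustable weights and convexity arguments were used to derandomize the Local Lemma under an exponential criterion in \cite{BMU} and \cite{BGR}.

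\begin{lem}
\label{growth}
For all $d$ and $\varepsilon > 0$ there is a $k$ with the following property. If $G$ is a graph on $X$ of degree at most $d$, $m \geq 1$, and $f_1,\dots,f_m : X \rightarrow k$, then there is a canonical $f : X \rightarrow k$ such that for each $\ell \leq m$, every $\ell$-tree $T$ on which $f$ agrees with $f_\ell$ has $n(T) < e^{\varepsilon \ell}$.
\end{lem}

\begin{proof}
Put $C = (d+3)\log(2d+2)$ and $\Lambda = Cd/\varepsilon$, and let $k$ be least with $\log k > 2\Lambda + 3$. In this proof a tree is an $\ell$-tree for some $1 \leq \ell \leq m$.

An \textit{item} is either a vertex or a pair $(P,\ell)$, where $1 \leq \ell \leq m$ and $P$ is a path with at most $\ell$ vertices. For $v \in X$, let $\Pi_v$ be the finite set of items consisting of $v$, its neighbors, and the pairs $(P,\ell)$ such that $P$ begins at $v$. Extend $w_T$ to all items by setting $w_T(P,\ell) = 1/n(T)$ if $T$ has label $\ell$ and $P$ is a branch of $T$, and $w_T(P,\ell) = 0$ otherwise.

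A \textit{system of shares} $a$ assigns to each $v$ a function $a_v$ from $\Pi_v$ to the positive rationals, with sum at most $1$. Define
\begin{equation*}
\operatorname{cost}_a(T) = \sum_{v \in X} \sum_{z \in \Pi_v} w_T(z) \log \frac{1}{a_v(z)} \geq 0.
\end{equation*}
Let $p$ be a partial function from $X$ to $k$. An $\ell$-tree $T$ is \textit{alive} for $p$ if $p$ agrees with $f_\ell$ on $T \cap \operatorname{dom}(p)$. The pair $(p,a)$ is \textit{good} if for all $\ell \leq m$, every $\ell$-tree $T$ which is alive for $p$ satisfies
\begin{equation}
\label{good}
\operatorname{cost}_a(T) + \Lambda \sum_{y \in \operatorname{dom}(p)} \sigma_T(y) < C\ell.
\end{equation}
If $(f,a)$ is good and $f$ is total, then Lemma \ref{tree} gives $\log n(T) < dC\ell/\Lambda = \varepsilon\ell$ for every $\ell$-tree alive for $f$. So it is enough to find such a pair canonically.

Start with $p = \emptyset$, with $a_v(y) = 1/(2d+2)$ for vertices $y$, and with $a_v(P,\ell) = (4d)^{-\ell}$. The sum of $a_v$ is at most $1/2 + \sum_{\ell \geq 1} 4^{-\ell} < 1$. Each vertex lies in at most $d+1$ of the sets $\Pi_v$, and the weights of the vertices of an $\ell$-tree sum to at most $\ell$. So its cost is at most $(d+1)\ell\log(2d+2) + \ell\log(4d) < C\ell$, and this pair is good.

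\medskip
\noindent\textbf{Claim.} \textit{If $(p,a)$ is good and $x \notin \operatorname{dom}(p)$, then there are $c < k$ and a system of shares $b$, with $b_v = a_v$ for $v \notin B(x,m)$, such that $(p \cup \{(x,c)\}, b)$ is good.}
\medskip

Assume the claim, and take $\kappa : X \rightarrow M$ from Lemma \ref{sparse} with $r = 4m$. At stage $i < M$, apply the claim to the current pair and to each $x$ with $\kappa(x) = i$, taking the least $c$ and then the least $(b_v)_{v \in B(x,m)}$ that work. Make all these changes at once. A tree has diameter at most $2m-2$, so it meets at most one of the balls $B(x,m+1)$ with $\kappa(x) = i$. The changes made for $x$ do not affect trees which miss $B(x,m+1)$. Hence the new pair is good, and after $M$ stages the coloring is total.

It remains to prove the claim. Write $B = B(x,m)$. Let $\mathcal{T}$ be the finite set of trees which are alive for $p$ and meet $B(x,m+1)$, and let $\mathcal{T}_c$ consist of those still alive for $p \cup \{(x,c)\}$. Let $\Delta$ be the convex set of families $b = (b_v)_{v \in B}$, where $b_v$ maps $\Pi_v$ to the positive reals and has sum at most $1$. For a nonnegative function $\nu$ on items, put
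\begin{equation*}
L(\nu,b) = \sum_{v \in B} \sum_{z \in \Pi_v} \nu(z) \log \frac{1}{b_v(z)}.
\end{equation*}
This is linear in $\nu$ and convex in $b$. For $T \in \mathcal{T}$, write (\ref{good}) as $L(w_T,a) < \beta_T$, by moving to the right all terms not involving the shares at vertices of $B$. We need $c < k$ and $b \in \Delta$ such that
\begin{equation*}
\Phi_T(b) := L(w_T,b) + \Lambda\sigma_T(x) - \beta_T < 0 \quad \text{for all } T \in \mathcal{T}_c.
\end{equation*}
These finitely many inequalities are strict, so a real solution gives a rational one.

Suppose there is no solution, and fix $c$. The set of $t \in \mathbb{R}^{\mathcal{T}_c}$ for which some $b \in \Delta$ satisfies $t_T > \Phi_T(b)$ for all $T$ is nonempty, convex, and closed upwards, and it omits $0$. Separating it from $0$, we get numbers $\lambda_{c,T} \geq 0$ for $T \in \mathcal{T}_c$, not all zero, with $\sum_T \lambda_{c,T}\Phi_T(b) \geq 0$ for all $b \in \Delta$. Taking $b = (a_v)_{v \in B}$ shows that $\sum_T \lambda_{c,T}\sigma_T(x) > 0$. Rescale so that
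\begin{equation}
\label{norm}
\sum_{T \in \mathcal{T}_c} \lambda_{c,T}\sigma_T(x) = 1.
\end{equation}
Put $\mu_c = \sum_T \lambda_{c,T} w_T$, and note that $\mu_c(x) > 0$. For every $b \in \Delta$,
\begin{equation}
\label{near}
L(\mu_c,a) \leq \sum_T \lambda_{c,T}\beta_T \leq L(\mu_c,b) + \Lambda.
\end{equation}
Thus the same shares $a$ are nearly optimal for each of $\mu_0,\dots,\mu_{k-1}$. We show that this is impossible.

From now on, terms of weight zero are omitted from sums. Write $\nu(\Pi_v) = \sum_{z \in \Pi_v} \nu(z)$. By Gibbs' inequality,
\begin{equation*}
H(\nu) := \inf_{b \in \Delta} L(\nu,b) = \sum_{v \in B}\sum_{z \in \Pi_v} \nu(z) \log \frac{\nu(\Pi_v)}{\nu(z)}.
\end{equation*}
Let $\mu = \sum_c \mu_c$. By (\ref{near}), $H(\mu) \leq \sum_c L(\mu_c,a) \leq \sum_c H(\mu_c) + k\Lambda$. For $v \in B$ and $z \in \Pi_v$ with $\mu_c(z) > 0$, define
\begin{equation*}
r_c(z) = \frac{\mu_c(z)}{\mu(z)}, \qquad \delta_c(v,z) = \log r_c(z) - \log \frac{\mu_c(\Pi_v)}{\mu(\Pi_v)},
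\end{equation*}
and put $D_c = \sum_{v \in B}\sum_{z \in \Pi_v} \mu_c(z)\delta_c(v,z)$. Then
\begin{equation}
\label{gap}
\sum_c D_c = H(\mu) - \sum_c H(\mu_c) \leq k\Lambda.
\end{equation}
Let $\theta(t) = e^{-t} - 1 + t \geq 0$. For each $v \in B$ we have $\sum_{z \in \Pi_v} \mu_c(z)e^{-\delta_c(v,z)} \leq \mu_c(\Pi_v)$, and so
\begin{equation}
\label{theta}
\sum_{v \in B}\sum_{z \in \Pi_v} \mu_c(z)\,\theta(\delta_c(v,z)) \leq D_c.
\end{equation}

We also need the elementary inequality
\begin{equation}
\label{young}
u|t| \leq 2w\,\theta(t) + \frac{u^2}{w} \qquad \text{for } 0 < u \leq w \text{ and } t \in \mathbb{R}.
\end{equation}
To see it, note that $\theta(t) \geq t^2/(2+|t|)$. This follows from $\theta(t) \geq t^2/2$ when $t \leq 0$, and from $(2+t)e^{-t} \geq 2-t$ when $t \geq 0$. With $q = u/w \leq 1$, we get
\begin{equation*}
q|t| \leq \frac{t^2}{2+|t|} + \frac{q^2(2+|t|)}{4} \leq \theta(t) + \frac{q^2}{2} + \frac{q|t|}{4}.
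\end{equation*}
Hence $q|t| \leq 2\theta(t) + q^2$, which is (\ref{young}).

Now fix $c$ and an $\ell$-tree $T \in \mathcal{T}_c$ with $\lambda_{c,T} > 0$ and $x \in T$. Let $y_0,\dots,y_j = x$ be the path in $T$ from the root to $x$. It lies in $B$. Let $P$ be a branch of $T$ through $x$. We have $f_\ell(x) = c$, so no $\ell$-tree containing $x$ belongs to $\mathcal{T}_{c'}$ for $c' \neq c$. Hence $r_c(P,\ell) = 1$. Since $\delta_c(v,z) - \delta_c(v,z') = \log r_c(z) - \log r_c(z')$, telescoping gives
\begin{equation*}
\log\frac{1}{r_c(x)} = \delta_c(y_0,(P,\ell)) - \delta_c(y_0,y_0) + \sum_{i=1}^{j}\big(\delta_c(y_i,y_{i-1}) - \delta_c(y_i,y_i)\big).
\end{equation*}
Average this over the $n(T)w_T(x)$ branches through $x$, and multiply by $\sigma = \sigma_T(x)$. The right side becomes a sum of terms $\pm u\,\delta_c(v,z)$ in which no pair $(v,z)$ is repeated. Bound each of them using (\ref{young}) with $w = w_T(z)$.
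\begin{itemize}
\item If $z = (P,\ell)$, then $u = \sigma/(n(T)w_T(x)) \leq 1/n(T) = w$. The corresponding quantities $u^2/w$ add up to $\sigma^2/w_T(x) \leq \sigma$.
\item If $z = y_i$, then $u = \sigma \leq w_T(y_i) = w$. Each $y_i$ occurs as $z$ at most twice, so these quantities $u^2/w$ add up to at most $2\sigma^2R_T(x) = 2\sigma$.
\end{itemize}
Therefore
\begin{equation*}
\sigma_T(x)\log\frac{1}{r_c(x)} \leq 2\sum_{v \in B}\sum_{z \in \Pi_v} w_T(z)\,\theta(\delta_c(v,z)) + 3\sigma_T(x).
\end{equation*}
This also holds when $\lambda_{c,T} > 0$ and $x \notin T$, as the left side is then $0$. Multiply by $\lambda_{c,T}$ and sum over $T$. By (\ref{norm}) and (\ref{theta}), we get $\log(1/r_c(x)) \leq 2D_c + 3$. Finally, $\sum_c r_c(x) = 1$, so convexity and (\ref{gap}) give
\begin{equation*}
k\log k \leq \sum_c \log\frac{1}{r_c(x)} \leq 2k\Lambda + 3k.
\end{equation*}
This contradicts the choice of $k$, and proves the claim.
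\end{proof}

\begin{cor}
\label{slow}
Let $G$ be a graph on $X$ of degree at most $d$, and let $\varepsilon > 0$. There is a canonical sequence $(Y_\ell)$ converging to $X$ such that in the induced graph $G \upharpoonright Y_\ell$, every ball of radius $\ell - 1$ has fewer than $\ell e^{\varepsilon\ell}$ vertices.
\end{cor}

\begin{proof}
Let $\mathcal{S}_\ell$ consist of the vertex sets of the $\ell$-trees $T$ with $n(T) \geq e^{\varepsilon\ell}$. By Lemmas \ref{growth} and \ref{limit}, there is a canonical $(Y_\ell)$ converging to $X$ such that $Y_\ell$ contains no such tree. A ball of radius $\ell-1$ in $G \upharpoonright Y_\ell$ is spanned by a breadth-first search tree $T$. This is an $\ell$-tree, and it has at most $\ell\, n(T)$ vertices.
\end{proof}

On graphs of slow growth we can prevent agreement along single paths. For this we use the resampling algorithm of Moser and Tardos \cite{MT}, with distant vertices sharing their random choices. This method, and the analysis below, are due to Cs\'oka, Grabowski, M\'ath\'e, Pikhurko, and Tyros \cite{CGMPT}. We include the proof because we need a canonical solution, with a number of colors independent of $m$.

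\begin{lem}
\label{resample}
Let $G$ be a graph on $X$ of degree at most $d$, let $k = 4(d+2)^4$, and let $f_1,\dots,f_m : X \rightarrow k$. Suppose that $N \geq 1$ and that every ball of radius $Nm$ has at most $2^N$ vertices. Then there is a canonical $f : X \rightarrow k$ such that $f \upharpoonright P \neq f_\ell \upharpoonright P$ for every $\ell \leq m$ and every $\ell$-path $P$.
\end{lem}

\begin{proof}
Take $\kappa : X \rightarrow M$ from Lemma \ref{sparse} with $r = 2Nm$. It is injective on each ball of radius $Nm$. Given $K \geq 1$ and a table $\tau : M \times (K+1) \rightarrow k$, run the following process. Each vertex $v$ has a counter $t(v)$, initially $0$, and its current color is $\tau(\kappa(v),t(v))$. An $\ell$-path with $\ell \leq m$ is \textit{bad} if the current coloring agrees with $f_\ell$ on it. In round $n$, each vertex $v$ which begins a bad path and has $\kappa(v) \equiv n \pmod M$ picks the least bad path beginning at $v$. The paths picked in one round are disjoint. All counters on them are increased by $1$. If after some round a counter equals $K$, the process stops, and we say that $\tau$ \textit{fails}.

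Suppose that $\tau$ does not fail. Then every counter is eventually constant, and so the colorings converge pointwise to some $f$. If a path were bad for $f$, its first vertex would pick a path in infinitely many rounds, and its counter would be unbounded. So $f$ is as required. It suffices to show that for some $K$ some table does not fail, since we can then use the least such $K$ and $\tau$.

Suppose that $\tau$ fails, and consider the final counters. They are all at most $K$, and $t(x) = K$ for some $x$. For finite $S$ write $t(S) = \sum_{v \in S} t(v)$. Since $t(B(x,Nm)) \leq 2^N t(x)$, there is an $i < N$ such that the balls $Y = B(x,im)$ and $Z = B(x,(i+1)m)$ satisfy $t(Z) \leq 2t(Y)$. Put $Q = t(Z) \geq K$.

A \textit{cell} is a pair $(v,j)$ with $v \in Z$ and $j < t(v)$. There are $Q$ cells. The cell $(v,j)$ is \textit{used} by the pick which raised the counter of $v$ from $j$ to $j+1$. Mark the cell if the path of that pick meets $Y$. Such a path is contained in $Z$, and at least $t(Y) \geq Q/2$ cells are marked. For each cell $(v,j)$, record whether it is marked. If it is, also record the predecessor and the successor of $v$ on the path, where they exist. There are at most $(d+1)^2 + 1 \leq (d+2)^2$ possibilities for each cell.

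This record determines which marked cells were used by the same pick. Indeed, the picks at any one vertex occur in the order of its cells. So for adjacent $u$ and $v$, the $h$-th marked cell of $u$ with successor $v$ and the $h$-th marked cell of $v$ with predecessor $u$ were used together. In particular, for each marked cell $(v,j)$ the record determines the number $\ell$ of vertices on the path which used it. That path was bad when it was picked, so $\tau(\kappa(v),j) = f_\ell(v)$.

Identify $Z$ with a subset of $M$ by means of $\kappa$. The set $Z$, the graph $G \upharpoonright Z$, and the functions $f_\ell \upharpoonright Z$ then have at most $J$ possibilities, where $J$ depends only on $M$, $m$, and $k$. Given $Q$, the counters on $Z$ have at most $(Q+1)^M$ possibilities, and the record has at most $(d+2)^{2Q}$. Together these data determine the positions and values of at least $Q/2$ entries of $\tau$. Hence the fraction of tables which fail is at most
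\begin{equation*}
\sum_{Q \geq K} J(Q+1)^M (d+2)^{2Q} k^{-Q/2} = \sum_{Q \geq K} J(Q+1)^M 2^{-Q},
\end{equation*}
which is less than $1$ for large $K$.
\end{proof}

Another limit along $U$ removes the assumption on growth.

\begin{lem}
\label{paths}
Let $G$ be a graph on $X$ of degree at most $d$, let $k = 4(d+2)^4$, and let $f_1,\dots,f_m : X \rightarrow k$. There is a canonical $f : X \rightarrow k$ such that $f \upharpoonright P \neq f_\ell \upharpoonright P$ for every $\ell \leq m$ and every $\ell$-path $P$.
\end{lem}

\begin{proof}
Take $(Y_n)$ from Corollary \ref{slow} with $\varepsilon = 1/(2m)$, and put $N_n = \lfloor (n-1)/m \rfloor$. Since $1/2 < \log 2$, we have $ne^{\varepsilon n} \leq 2^{N_n}$ for all sufficiently large $n$. For each $n$ satisfying this inequality, Lemma \ref{resample} applies to $G \upharpoonright Y_n$ with $N = N_n$, and gives a canonical $h_n : Y_n \rightarrow k$. For each $x$, the value $h_n(x)$ is defined for $U$-almost all $n$, so we may put $f(x) = \lim_U h_n(x)$. If $P$ is an $\ell$-path with $\ell \leq m$, then for some $n$ the path $P$ lies in $Y_n$ and $f = h_n$ on $P$. Thus $f \upharpoonright P \neq f_\ell \upharpoonright P$.
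\end{proof}

Theorem \ref{graph} now follows from Lemmas \ref{paths} and \ref{limit}, with $\mathcal{S}_\ell$ the family of vertex sets of $\ell$-paths. It remains to pass from graphs to equivalence relations.

\begin{thm}
\label{approx}
Every uniformly countable equivalence relation $E$ on $X$ has a finite approximation.
\end{thm}

\begin{proof}
Let $(g_n)$ witness that $E$ is uniformly countable. Let $G_j$ be the graph in which distinct $x$ and $y$ are adjacent if $y = g_n(x)$ and $x = g_{n'}(y)$ for some $n,n' < j$. It has degree at most $j$, it is contained in $E$, and any two distinct $E$-related points are adjacent in $G_j$ for all large $j$.

Since Theorem \ref{graph} is canonical, we can apply it to all the $G_j$ at once, with $d = j+2$, to get sets $A_{j,\ell}$ for $\ell \geq 1$. Put $A_{j,0} = \emptyset$. Let the classes of $F_{(j,\ell)}$ be the components of $G_j \upharpoonright A_{j,\ell}$, together with the singletons outside $A_{j,\ell}$. Then $F_{(j,\ell)} \subseteq E$. Its classes are finite, because a connected graph of bounded degree with no $\ell$-path is finite.

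Suppose that $x \mathrel{E} y$ and $x \neq y$. For all large $j$ these points are adjacent in $G_j$, and for each such $j$ they both lie in $A_{j,\ell}$ for $U$-almost all $\ell$. Hence $\{s : x \mathrel{F_s} y\} \in U \otimes U$. If $x$ and $y$ are not $E$-related, this set is empty.
\end{proof}

Theorems \ref{soft} and \ref{approx} together prove Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Blass} A. Blass. Combinatorial cardinal characteristics of the continuum. In \textit{Handbook of Set Theory}. Springer, 2010.

\bibitem{BGR} S. Brandt, C. Grunau, and V. Rozho\v{n}. Generalizing the sharp threshold phenomenon for the distributed complexity of the Lov\'asz Local Lemma. In \textit{Proceedings of PODC}, 2020.

\bibitem{BMU} S. Brandt, Y. Maus, and J. Uitto. A sharp threshold phenomenon for the distributed complexity of the Lov\'asz Local Lemma. In \textit{Proceedings of PODC}, 2019.

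\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward, and R. Tucker-Drob. Borel asymptotic dimension and hyperfinite equivalence relations. \textit{Duke Math. J.}, 172:3175--3226, 2023.

\bibitem{CGMPT} E. Cs\'oka, \L. Grabowski, A. M\'ath\'e, O. Pikhurko, and K. Tyros. Moser--Tardos algorithm with small number of random bits. arXiv:2203.05888.

\bibitem{DJK} R. Dougherty, S. Jackson, and A. S. Kechris. The structure of hyperfinite Borel equivalence relations. \textit{Trans. Amer. Math. Soc.}, 341:193--225, 1994.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge. On a combinatorial game. \textit{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{FS} A. Fatalini and L. Serafin. Funicular preorders can be prelinearized without nonprincipal ultrafilters over $\mathbb{N}$. arXiv:2602.13819.

\bibitem{JKL} S. Jackson, A. S. Kechris, and A. Louveau. Countable Borel equivalence relations. \textit{J. Math. Log.}, 2:1--80, 2002.

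\bibitem{KST} A. S. Kechris, S. Solecki, and S. Todorcevic. Borel chromatic numbers. \textit{Adv. Math.}, 141:1--44, 1999.

\bibitem{KZ} J. Kowalczyk and J. Zapletal. More on the Boolean Prime Ideal Theorem. arXiv:2607.16747.

\bibitem{LZ} P. Larson and J. Zapletal. Canonical models for fragments of the axiom of choice. \textit{J. Symb. Log.}, 82:489--509, 2017.

\bibitem{GST} P. Larson and J. Zapletal. \textit{Geometric Set Theory}. Mathematical Surveys and Monographs 248. American Mathematical Society, 2020.

\bibitem{Marks} A. Marks. A determinacy approach to Borel combinatorics. \textit{J. Amer. Math. Soc.}, 29:579--600, 2016.

\bibitem{MT} R. Moser and G. Tardos. A constructive proof of the general Lov\'asz Local Lemma. \textit{J. ACM}, 57(2), 2010.

\bibitem{Z} J. Zapletal. The Boolean Prime Ideal Theorem and Vitali sets. arXiv:2609.17087.

\end{thebibliography}

\end{document}
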